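\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}
\title{The Eulerian-Lagrangian Equations for Incompressible Fluids:
Local Theory from One Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An ideal incompressible fluid with velocity $u$ and pressure $p$ moves
according to the Euler equations
$$
\partial_t u+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0 .
$$
Constantin (\cite{con}) recast them as an evolution law for the
back-to-labels map $A(x,t)=x+\delta(x,t)$, the starting point of the
particle found at $x$ at time $t$:
\begin{gather}
\partial_tA+u\cdot\nabla A=0,\qquad A(x,0)=x,\label{av}\\
u=\PP\{(\nabla A)^*\phi(A)\}.\label{weber}
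\end{gather}
Here $\phi$ is the initial velocity, $\PP$ is the Leray-Hodge projector,
and (\ref{weber}) is a version of Weber's formula (\cite{web}). The main
theorem of \cite{con} is local existence and uniqueness for this active
vector system with periodic $C^{1,\mu}$ data.

This note gives a short proof. In terms of the particle map $X=A^{-1}$ and
the particle velocity $v=u\circ X$, formula (\ref{weber}) is equivalent to
\begin{equation}
\PP\{(\nabla X)^*v\}+\nabla\Delta^{-1}\tr\{\nabla v\,(\nabla X)^{-1}\}=\phi .
\label{key}
\end{equation}
The left side equals $v$ when $X$ is the identity, and near the identity it
is a Lipschitz function of $X$ in $C^{1,\mu}$, with no loss of derivatives.
Because $X=a+\int_0^tv$, one contraction solves (\ref{key}) for a short
time, and the same inequality gives uniqueness. The only PDE estimate that
the proof quotes is Schauder's, for the flat Laplacian.

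One point in the original statement needs correction. It places $\delta$ in
$C([0,T];C^{1,\mu})$. If this means norm continuity for all data in the
usual H\"older space, it is false, as Section 5 shows. We prove the theorem
under both readings that repair it. For all $C^{1,\mu}$ data the solution
exists and is unique among weakly continuous paths, which is the regularity
that the iteration in \cite{con} provides. For data in the closure of the
smooth functions it is continuous in norm.

Local theory in H\"older spaces goes back to Lichtenstein and Gunther. Its
textbook version (\cite{mb}, Chapter 4) estimates singular integrals whose
kernels depend on $X$. The proof in \cite{con} and its Sobolev counterpart
(\cite{pr}) solve a transport equation at each step, bound the iterates in
one norm and compare them in a weaker one. That Lagrangian variables remove
the loss of derivatives is classical (\cite{em}; see also \cite{shn}).

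The simplest earlier arguments that we know, and the closest to ours, are
those of Frisch and Zheligovsky (\cite{fz}) and of Reiterer (\cite{rei},
Section 2). Both regard Cauchy's vorticity invariants and conservation of
volume as a perturbation of the flat div-curl system. The first expands $X$
in powers of $t$, majorizes the series through a cubic inequality, and
quotes uniqueness. The second, on $\R^3$ and in spaces described by axioms,
inverts the system by a Neumann series and then solves an ODE. The idea of
perturbing the flat elliptic problem in label space belongs to these works.

What we simplify is the equation being perturbed. The div-curl system is
overdetermined and, in the periodic case, does not see the mean velocity.
To reach (\ref{weber}) from it one must check solvability conditions, fix
the mean, and integrate Cauchy's invariants back to Weber's formula.
Equation (\ref{key}) has no solvability conditions and is equivalent to
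(\ref{weber}) by the chain rule, so these steps disappear. The periodic
proof uses no vorticity, Jacobian determinant or Piola identity, and it
inverts no elliptic operator with variable coefficients. It is the same in
every dimension.

\section{Eulerian-Lagrangian Description}

Fix $0<\mu<1$. Except in Theorem 2, functions on $\R^3$ are periodic, with
the period scaled to $1$; maps such as $X$ and $A$ differ from the identity
by periodic functions. We write $(\nabla v)_{ij}=\partial_jv^i$, denote
transposition by $*$, and give matrices the operator norm. Set
$$
\|f\|_{0,\mu}=\sup|f|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\mu},
\qquad
\|f\|=\|f\|_{0,\mu}+\|\nabla f\|_{0,\mu}.
$$
Thus $\|\cdot\|$ is the norm of $C^{1,\mu}$. The norm $\|\cdot\|_{0,\mu}$
is submultiplicative, and composition with an $M$-Lipschitz map, $M\ge1$,
increases it by a factor of at most $M$. Constants $C$ depend only on $\mu$.

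Let $\Delta^{-1}f$ be the mean zero solution of $\Delta g=f-\bar f$, where
$\bar f$ is the mean of $f$. The Schauder estimate for Poisson's equation
(\cite{gt}, Chapter 4) states, in the periodic setting, that
\begin{equation}
\|\nabla\Delta^{-1}f\|\le C\|f\|_{0,\mu}.\label{sch}
\end{equation}
Consequently $\PP=\mathbf 1-\nabla\Delta^{-1}\nabla\cdot{}$ is bounded on
$C^{0,\mu}$. For $w,z\in C^{0,\mu}$ we have
\begin{equation}
z=\PP w\iff \nabla\cdot z=0\ \text{ and $w-z$ is a gradient},\label{hodge}
\end{equation}
where a gradient means $\nabla n$ with $n$ periodic and $C^1$.

Call a displacement $\xi\in C^{1,\mu}$ {\it admissible} if $X(a)=a+\xi(a)$
is a diffeomorphism of $\R^3$ with Lipschitz inverse $A$. We then write
$$
G=\nabla X=I+\nabla\xi,\qquad \delta(x)=A(x)-x .
$$
The matrix $G^{-1}=(\nabla A)\circ X$ is bounded. It belongs to $C^{0,\mu}$
because
\begin{equation}
M^{-1}-N^{-1}=M^{-1}(N-M)N^{-1}\label{res}
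\end{equation}
for invertible matrices $M,N$.

Every $\xi$ with $\|\xi\|\le\frac12$ is admissible, with $A$ $2$-Lipschitz,
since $\xi$ is $\frac12$-Lipschitz. In that case
\begin{equation}
\|G^{-1}\|_{0,\mu}\le2,\qquad \|\delta\|\le4\|\xi\|.\label{small}
\end{equation}
The first bound comes from the geometric series. The second follows from
$\delta=-\xi\circ A$ and $\nabla\delta=-(\nabla\xi\,G^{-1})\circ A$.

\section{The Fixed Point Formulation}

For admissible $\xi$ define a linear operator $K(\xi)$ by
\begin{equation}
K(\xi)v=\PP\{(\nabla\xi)^*v\}+\nabla\Delta^{-1}\tr\{\nabla v\,(G^{-1}-I)\}.
\label{K}
\end{equation}
Note that $K(0)=0$. Since $v=\PP v+\nabla\Delta^{-1}\tr\nabla v$, the left
side of (\ref{key}) is $v+K(\xi)v$.

\begin{prop}
Let $\phi,v\in C^{1,\mu}$ with $\nabla\cdot\phi=0$, and let $\xi$ be
admissible. Then $u=v\circ A$ satisfies {\rm(\ref{weber})} if and only if
\begin{equation}
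v=\phi-K(\xi)v.\label{fix}
\end{equation}
\end{prop}

\noindent{\bf Proof.} By (\ref{hodge}), formula (\ref{weber}) consists of
two conditions: $(\nabla A)^*\phi(A)-u$ is a gradient, and
$\nabla\cdot u=0$.

The invertible operation $w\mapsto G^*(w\circ X)$ sends $\nabla n$ to
$\nabla(n\circ X)$, so it maps gradients onto gradients. It sends
$(\nabla A)^*\phi(A)-u$ to $\phi-G^*v$. By (\ref{hodge}) again, the first
condition is therefore equivalent to
\begin{equation}
\PP\{G^*v\}=\phi.\label{one}
\end{equation}

The function $\nabla\cdot u$ has mean zero, so it vanishes if and only if
it is constant. By the chain rule
$(\nabla\cdot u)\circ X=\tr\{\nabla v\,G^{-1}\}$. The kernel of
$\nabla\Delta^{-1}$ consists of the constants, so the second condition is
equivalent to
\begin{equation}
\nabla\Delta^{-1}\tr\{\nabla v\,G^{-1}\}=0.\label{two}
\end{equation}
The sum of (\ref{one}) and (\ref{two}) is (\ref{key}), that is,
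(\ref{fix}). Conversely, applying $\PP$ and $\mathbf 1-\PP$ to (\ref{key})
returns (\ref{one}) and (\ref{two}). \hfill$\square$

\section{Local existence}

Let $C_w([0,T];C^{1,\mu})$ be the set of paths $f$ that are bounded in
$C^{1,\mu}$ and continuous in $t$ as distributions. By the Arzel\`a-Ascoli
theorem, $f$ and $\nabla f$ are then continuous in $(x,t)$, and a periodic
$f$ lies in $C([0,T];C^{1,\nu})$ for every $\nu<\mu$. Let $c^{j,\mu}$ be
the closure of the smooth periodic functions in $C^{j,\mu}$. Equation
(\ref{av}) may be read classically or in distributions; the proof shows
that the two readings agree.

\begin{thm}
There is $c=c(\mu)>0$ with the following property. Let $\phi\in C^{1,\mu}$
be periodic and divergence free, and let $T>0$ satisfy $T\|\phi\|\le c$.
Then there is exactly one periodic $\delta\in C_w([0,T];C^{1,\mu})$ for
which $A=x+\delta$ solves {\rm(\ref{av}), (\ref{weber})}. It satisfies
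$\|\delta(t)\|\le8t\|\phi\|$, and the displacement $X-a$ of $X=A^{-1}$
belongs to $C^1([0,T];C^{1,\mu})$.

If $\phi\in c^{1,\mu}$, then $\delta\in C([0,T];C^{1,\mu})$ in the norm
topology.
\end{thm}

Uniqueness in $C_w$ includes uniqueness among norm continuous paths. The
last assertion of the theorem is proved in Section 5. The rest depends on
one cancellation, the one used in \cite{con} to bound $\nabla u$; the
bilinear form given here appears in \cite{pr}.

\begin{prop}
For scalar functions with $f\in C^{1,\mu}$ and $\nabla g\in C^{0,\mu}$
periodic,
\begin{equation}
\|\PP\{f\nabla g\}\|\le C\|f\|\,\|\nabla g\|_{0,\mu}.\label{bil}
\end{equation}
For admissible $\xi_1,\xi_2$ and $v\in C^{1,\mu}$,
\begin{equation}
\|K(\xi_1)v-K(\xi_2)v\|\le
C\left(1+\|G_1^{-1}\|_{0,\mu}\|G_2^{-1}\|_{0,\mu}\right)
\|\xi_1-\xi_2\|\,\|v\|.\label{lip}
\end{equation}
\end{prop}

\noindent{\bf Proof.} The identity
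$$
\partial_j(f\nabla g)-\nabla(f\partial_jg)
=\partial_jf\,\nabla g-\partial_jg\,\nabla f
$$
holds for smooth functions and, by mollification, in distributions for
$C^1$ functions. As $\PP$ commutes with $\partial_j$ and annihilates
gradients of periodic distributions,
$$
\partial_j\PP\{f\nabla g\}=\PP\{\partial_jf\,\nabla g-\partial_jg\,\nabla f\}.
$$
Boundedness of $\PP$ on $C^{0,\mu}$ now gives (\ref{bil}). For (\ref{lip}),
apply (\ref{bil}) to the first term of (\ref{K}), using
$(\nabla\xi)^*v=\sum_kv^k\nabla\xi^k$, and apply (\ref{sch}) and
(\ref{res}) to the second. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem 1: existence.} By (\ref{small}) and
(\ref{lip}), $K$ is Lipschitz in operator norm on the ball
$\|\xi\|\le\frac12$, with a constant $\kappa=\kappa(\mu)\ge1$. Put
$c=1/(8\kappa)$ and $R=2\|\phi\|$, so that $\kappa RT\le\frac14$. On the
closed ball of radius $R$ about $0$ in $C([0,T];C^{1,\mu})$ define
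$$
(\mathcal Sv)(t)=\phi-K(\xi(t))v(t),\qquad \xi(t)=\int_0^tv(s)\,ds .
$$
Here $\|\xi(t)\|\le Rt\le\frac14$, so $K(\xi(t))$ is continuous in $t$ and
has norm at most $\frac14$. Hence $\mathcal S$ maps the ball into itself.
From
$$
K(\xi_1)v_1-K(\xi_2)v_2=K(\xi_1)(v_1-v_2)+\big(K(\xi_1)-K(\xi_2)\big)v_2
$$
we obtain
\begin{equation}
\|(\mathcal Sv_1-\mathcal Sv_2)(t)\|\le\tfrac14\|(v_1-v_2)(t)\|
+\kappa R\int_0^t\|(v_1-v_2)(s)\|\,ds.\label{con}
\end{equation}
Thus $\mathcal S$ contracts by the factor $\frac12$ and has a fixed point
$v$.

The corresponding $\xi$ lies in $C^1([0,T];C^{1,\mu})$. The map $X=a+\xi$
is $C^1$ in $(a,t)$, so $A$ is $C^1$ in $(x,t)$ by the inverse function
theorem. By (\ref{small}), $\|\delta(t)\|\le8t\|\phi\|$, and so
$\delta\in C_w$. Differentiating $A(X(a,t),t)=a$ in time gives (\ref{av})
with $u=v\circ A$. Proposition 1 gives (\ref{weber}).

\medskip
\noindent{\bf Uniqueness.} Give the subscript $1$ to the solution just
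constructed, and let $A_2,u_2$ be any solution with $\delta_2\in C_w$. The
velocity $u_2=\sum_k\PP\{\phi^k(A_2)\nabla A_2^k\}$ is bounded in
$C^{1,\mu}$ by (\ref{bil}), and it is continuous in $L^2$. Hence
$u_2\in C_w$, and (\ref{av}) shows that $A_2$ is $C^1$ in $(x,t)$.

The flow $X_2=a+\xi_2$ of $u_2$ consists of $C^1$ diffeomorphisms with
uniformly bounded gradients $G_2$ and periodic displacements. By
(\ref{av}), $A_2(X_2(a,t),t)=a$, so $A_2=X_2^{-1}$. It follows that
$G_2^{-1}=(\nabla A_2)\circ X_2$ is bounded in $C^{0,\mu}$, and by
(\ref{res}) so is $G_2$. Therefore $\xi_2(t)$ is admissible,
$v_2=u_2\circ X_2$ lies in $C_w$, and $\xi_2=\int_0^tv_2$ pointwise.

By Proposition 1, $v_2=\phi-K(\xi_2)v_2$. In deriving (\ref{con}) we
needed smallness only of $K(\xi_1)$. By (\ref{lip}) the same computation
applies to the present pair, with some finite $B$ in place of $\kappa R$.
So $m(t)=\|(v_1-v_2)(t)\|$, which is bounded and lower semicontinuous,
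satisfies
$$
\tfrac34m(t)\le B\int_0^tm(s)\,ds .
$$
Gronwall's lemma gives $m=0$. Hence $X_2=X_1$ and $A_2=A_1$.
\hfill$\square$

\medskip
The lifespan in \cite{con} is expressed through the initial vorticity, and
that form follows as well. Adding constant vectors to $\xi$ and $v$ does
not change $K(\xi)v$. Adding a constant $b$ to $\phi$ therefore only
replaces $X$ by $X+tb$, and we may assume $\bar\phi=0$. Then
$\phi=-\nabla\times\Delta^{-1}(\nabla\times\phi)$, so
$\|\phi\|\le C\|\nabla\times\phi\|_{0,\mu}$. For $0<\epsilon\le1$ the
solution thus exists, with $\|\nabla\delta\|_{0,\mu}\le\epsilon$, as long
as $t\|\nabla\times\phi\|_{0,\mu}\le\epsilon/C$.

The companion result of \cite{con}, for decay at infinity, requires a
change in one term of $K$. For the rest of this section functions are not
periodic, and $\PP$ is the orthogonal projector of $L^2(\R^3)$ onto
divergence free fields. Let $E=C^{1,\mu}\cap L^2$, with
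$\|v\|_E=\|v\|+\|v\|_{L^2}$.

\begin{thm}
Let $\phi\in E$ be divergence free and let $T\|\phi\|_E\le c(\mu)$. There
is exactly one $\delta\in C_w([0,T];C^{1,\mu})$ such that $\phi(A)$ is
bounded in $L^2$ and {\rm(\ref{av}), (\ref{weber})} hold. It satisfies
$\|\delta(t)\|\le8t\|\phi\|_E$, and $u$ is bounded in $E$. If
$\nabla\times\phi\in L^q$, then $\nabla\times u$ is bounded in $L^q$.
\end{thm}

\noindent{\bf Proof.} The equivalence (\ref{hodge}) holds for continuous
$w,z\in L^2$, with arbitrary $C^1$ potentials $n$. In place of (\ref{sch})
we use
\begin{equation}
\|w\|_E\le C\left(\|w\|_{L^2}+\|\nabla\cdot w\|_{0,\mu}
+\|\nabla\times w\|_{0,\mu}\right).\label{dc}
\end{equation}
To see this, take any ball of radius $\frac14$. Cut off and periodize to
get $f$ and $g$ equal there to $\nabla\cdot w$ and $\nabla\times w$. The
periodic field $z=\nabla\Delta^{-1}f-\nabla\times\Delta^{-1}g$ is
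controlled by (\ref{sch}). The difference $w-z$ is harmonic in the ball, so
its $L^2$ norm there controls its $C^2$ norm on the concentric ball of half
the radius. These bounds are uniform in the center, which proves
(\ref{dc}).

With $\adj G=(\det G)G^{-1}$, a quadratic polynomial in $G$, set
$$
K(\xi)v=\PP\{(\nabla\xi)^*v\}+(\mathbf 1-\PP)\{(\adj G-I)v\}.
$$
The columns of $\adj G$ have the form $\nabla X^i\times\nabla X^j$, so they
are divergence free in distributions. Hence
$$
\nabla\times K(\xi)v=\sum_k\nabla v^k\times\nabla\xi^k,\qquad
\nabla\cdot K(\xi)v=\tr\{\nabla v\,(\adj G-I)\},
$$
and (\ref{dc}) gives the following substitute for (\ref{lip}):
$$
\|K(\xi_1)v-K(\xi_2)v\|_E\le
C\left(1+\|\xi_1\|+\|\xi_2\|\right)\|\xi_1-\xi_2\|\,\|v\|_E .
$$
Bi-Lipschitz changes of variables preserve $L^2$, and
$\nabla\cdot\{(\adj G)v\}=(\det G)\,(\nabla\cdot u)\circ X$. So
Proposition 1 holds for $\phi,v\in E$, with (\ref{two}) replaced by
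$(\mathbf 1-\PP)\{(\adj G)v\}=0$. The existence proof now applies in
$C([0,T];E)$.

For any solution in the stated class, the curl of (\ref{weber}) is
$$
\nabla\times u=\tfrac12\sum_{j,k}(\partial_j\phi^k-\partial_k\phi^j)(A)\,
\nabla A^j\times\nabla A^k .
$$
By (\ref{dc}), $u$ is bounded in $E$. It is weakly continuous in $L^2$,
because $(\nabla A)^*\phi(A)$ is continuous in $(x,t)$ and bounded in
$L^2$. Thus $u\in C_w$, its flow is uniformly bi-Lipschitz, and the
uniqueness argument gives
$\frac34m(t)\le\frac34\|(v_1-v_2)(t)\|_E\le B\int_0^tm$, whence $m=0$.
Finally, the last display bounds $|\nabla\times u|$ by a constant times
$|(\nabla\times\phi)\circ A|$, which yields the $L^q$ bound.
\hfill$\square$

\section{The time continuity issue}

We return to periodic functions and complete the {\bf proof of Theorem 1}.
Let $\phi\in c^{1,\mu}$. The field $K(\xi)v$ is smooth when $\xi$ and $v$
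are. By (\ref{lip}), $\mathcal S$ therefore preserves paths with values in
the closed subspace $c^{1,\mu}$, and its fixed point is such a path. It
follows that $H(t)=G(t)^{-1}$ is a norm continuous path in $c^{0,\mu}$.

For smooth $F$, the path $t\mapsto F\circ A(t)$ is continuous in $C^1$,
hence in $C^{0,\mu}$. The operators $F\mapsto F\circ A(t)$ have norm at
most $2$ on $C^{0,\mu}$, so continuity in $C^{0,\mu}$ extends to all
$F\in c^{0,\mu}$. Since $\nabla A=H\circ A$,
\begin{align*}
\|\nabla A(t)-\nabla A(s)\|_{0,\mu}
&\le2\|H(t)-H(s)\|_{0,\mu}\\
&\quad+\|H(s)\circ A(t)-H(s)\circ A(s)\|_{0,\mu},
\end{align*}
and both terms tend to zero as $t\to s$. As $\delta$ is already continuous
in $C^1$, it is continuous in $C^{1,\mu}$. \hfill$\square$

\medskip
Some restriction on $\phi$ is needed for this conclusion. The obstruction
is the shear flow of DiPerna and Majda (\cite{dm}). It was used in H\"older
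spaces by Bardos and Titi (\cite{bt}), and by Misio{\l}ek and Yoneda
(\cite{my}), whose choice of profile we borrow, to show discontinuous
dependence on the data.

\begin{prop}
There is a periodic divergence free $\phi\in C^{1,\mu}$ for which
{\rm(\ref{av}), (\ref{weber})} have no solution with $\delta$ periodic and
norm continuous in $C^{1,\mu}$ on any interval $[0,T]$, $T>0$.
\end{prop}

\noindent{\bf Proof.} Let $f(y)=\cos2\pi y$, and choose a periodic
$h\in C^{1,\mu}(\R)$ with $h'(y)=|y|^\mu$ for $|y|\le\frac14$. Put
$$
u(x,t)=\big(f(x_2),\,0,\,h(x_1-tf(x_2))\big),\qquad
\phi=u(\cdot,0),\qquad A=x-tu .
$$
Then $\nabla\cdot u=0$ and $\partial_tu+u\cdot\nabla u=0$, which gives
(\ref{av}). Also $\phi(A)=u$, so
$(\nabla A)^*\phi(A)=u-\frac t2\nabla|u|^2$, which gives (\ref{weber}). The
displacement $\delta=-tu$ belongs to $C_w$. By Theorem 1, any norm
continuous solution must coincide with it for small times.

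On the plane $x_2=0$ we have $\partial_1\delta^3(t)=-t\,h'(x_1-t)$. For
$0<|t-s|\le\frac14$, the difference
$\partial_1\delta^3(t)-\partial_1\delta^3(s)$ equals $s|t-s|^\mu$ at
$x_1=t$ and $-t|t-s|^\mu$ at $x_1=s$. Therefore
$$
\|\delta(t)-\delta(s)\|\ge t+s,
$$
and $\delta$ is discontinuous in norm at every positive time.
\hfill$\square$

\end{document}
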